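\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Px}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ngl}{O(\e^\infty)}
\DeclareMathOperator{\He}{He}

\title{On second-order accuracy of the Brownian bridge correction for boundary crossing probabilities of diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
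\maketitle

\begin{abstract}
We study $n$-step approximations to a uniformly elliptic diffusion process in $\R^d$ killed on leaving a smooth time-dependent domain. We prove that any second-order weak scheme that is a smooth function of Gaussian increments can be given an explicit one-step killing probability for which the total variation error is $O(n^{-2})$. With the ordinary Brownian bridge correction, the error has in general the larger order $n^{-3/2}$. We compute its leading term and determine when it vanishes. We also prove the $n^{-2}$ rate that Liang and Borovkov observed numerically for their Markov chain approximation of the probability of staying between two $C^2$ boundaries, and find the exact constant.
\end{abstract}

\section{Introduction}

Let $X$ be a diffusion process and $\tau$ its exit time from a domain that may move with time. The non-crossing probability $\Px(\tau>T)$ and, more generally, the expectations
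\[
F(f):=\Ex[f(X_T);\tau>T]
\]
are needed in sequential analysis and in barrier option pricing. They are rarely available in closed form, so one usually replaces $X$ with a Markov chain on a grid of $n$ time points. In the absence of a boundary, there are well-known chains with error $O(n^{-2})$, see \cite[Ch.~14]{KP} and \cite{NV}. We ask whether this accuracy can be retained when the boundary is present.

If the Euler scheme is monitored at the grid points only, the error is of order $n^{-1/2}$ \cite{G00}. Shifting the boundary removes the leading term \cite{BGK,GM}. Alternatively, one can kill the chain at each step with the probability that a Brownian bridge crosses the boundary. Asymptotics for the crossing probabilities of bridges were found in \cite{Baldi,BC}. Gobet \cite{G01} proved that a half-space version of this correction yields the rate $n^{-1}$, under additional conditions on $f$. The same rate is attained by the random walks in \cite{MT} and, in dimension one, by the implicit scheme in \cite{CH}. The survey \cite{BA} reported that no general scheme of higher order was known. Later work has obtained higher accuracy by adapting the time step near the boundary (see \cite{HR} for exit times and \cite{LST} for reflected diffusions), and exact simulation methods are also being developed \cite{BJL}. For general killed diffusions on a fixed uniform grid, we are not aware of a proof of any rate better than $n^{-1}$.

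There has been numerical evidence that more is true. Kusuoka, Ninomiya and Ninomiya \cite{KNN} saw second-order convergence when pricing barrier options with second-order schemes and a killing function. Liang and Borovkov \cite{LB23} constructed a bridge-corrected lattice chain for one-dimensional diffusions, proved that it converges, and observed the rate $n^{-2}$ for $C^2$ boundaries. In \cite{LBFK} they described proving this rate as a very difficult task. They gave a partial explanation in \cite{LB24}, where they computed the derivative $\nabla_hF$ of the non-crossing probability with respect to the boundary $g$ and showed that, at the level of this derivative, piecewise linear interpolation acts as the shift $h=T^2\ddot g/(12n^2)$. Earlier $O(n^{-2})$ bounds for the interpolation error for the Brownian motion are in \cite{BN}, and higher derivatives of $F$ were recently studied in \cite{L26}. These results do not control the error due to discretising the process itself.

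In this paper we prove the rate observed in \cite{LB23}, with the exact constant (Theorem~\ref{T2}), and settle the corresponding question for second-order schemes in all dimensions (Theorem~\ref{T1}). Let $\rho$ be the distance to the boundary in the metric of the diffusion, and let $\Delta=T/n$. Suppose that a step from $(t,x)$ to $(t+\Delta,y)$ is killed with probability
\[
\exp\{-2\rho(t,x)\rho(t+\Delta,y)(\Delta^{-1}-\vartheta(t,x))\}.
\]
We show that the error is $O(n^{-2})$ for all bounded measurable $f$ and all horizons if and only if
\[
\vartheta=\frac{\kappa_4}{14}-\frac{\kappa_6}{504}
\]
almost surely at the exit point. Here $\kappa_4$ and $\kappa_6$ measure the errors of the scheme in the fourth and sixth cumulants of the normal component of a step. Otherwise the order is $3/2$. This happens, for example, for the standard second-order Taylor scheme with the usual choice $\vartheta=0$. No correction for the curvature of the boundary is needed.

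The main new ingredient is Lemma~\ref{key}. It shows that, although the exponential formula is only an approximation to the crossing probability of the diffusion bridge, its error cancels to high order when tested against solutions of the Kolmogorov equation. We combine this with three known devices: the telescoping sum of \cite{TT}, a bound for the number of visits to a boundary layer (cf.\ \cite{MT,GM}), and an interval-halving identity used for parabolic problems with rough data \cite[Ch.~3]{Thomee}. The relevance of the Euler--Maclaurin formula to the lattice chain was pointed out in \cite{LB23}.

Section~\ref{s2} contains the assumptions and Section~\ref{s3} the statements. The proofs occupy Sections~\ref{s4} and~\ref{s5}, and Section~\ref{s6} gives examples.

\section{Assumptions and notation}\label{s2}

Let $X$ solve $dX_t=\mu(t,X_t)\,dt+\sigma(t,X_t)\,dW_t$ in $\R^d$ with $X_0=x_0$, and let $X^{t,x}$ be the solution started from $x$ at time $t$. Put
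\[
a:=\sigma\sigma^\top,\qquad |p|_a^2:=p\cdot ap,\qquad
\LL:=\partial_t+\mu\cdot\nabla+\tfrac12\sum a^{ij}\partial_i\partial_j .
\]
We write $C_b^\infty$ for the class of smooth functions that are bounded together with each of their derivatives. The domain is $D_t:=\{x:\rho(t,x)>0\}$, and $\tau:=\inf\{t\le T:X_t\notin D_t\}$, with $\inf\emptyset=\infty$.
\begin{enumerate}
\item[(C1)] $\mu,\sigma\in C_b^\infty([0,T]\times\R^d)$, and $a$ is uniformly positive definite.
\item[(C2)] $\partial_t\rho,\nabla\rho\in C_b^\infty$, $x_0\in D_0$, and $\bigl||\nabla\rho|_a^2-1\bigr|\le C|\rho|^3$.
\end{enumerate}

\begin{remark}
The last inequality is only a normalisation of $\rho$, and meeting it does not require computing geodesics. Let $\rho_0$ be any smooth defining function of a bounded moving domain, with $\nabla\rho_0\ne0$ on the boundary. Near the boundary, set
\[
\rho_{j+1}:=\rho_j|\nabla\rho_j|_a^{-1/(j+1)},\qquad j=0,1,2 .
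\]
Differentiating, one finds successively that $|\nabla\rho_j|_a=1+O(|\rho_0|^j)$. Thus one can take $\rho=\rho_3$ near the boundary and continue it elsewhere without changing its sign.
\end{remark}

Set $\Delta:=T/n$, $\e:=\sqrt\Delta$ and $t_k:=k\Delta$. A \emph{scheme} is a Markov chain
\[
Y_0=x_0,\qquad Y_{k+1}=Y_k+\Phi_{\iota_k}(t_k,Y_k;\e,\e\xi_k),
\]
where the $\xi_k$ are standard Gaussian vectors, the $\iota_k$ are identically distributed indices with finitely many values, and all these variables are independent. Their laws do not depend on $n$.
\begin{enumerate}
\item[(C3)] $|\Phi_\iota(t,x;\e,\zeta)|\le C(1+|\zeta|)^C$. For $(\e,\zeta)$ in a fixed neighbourhood of zero, $\Phi_\iota$ is $C_b^\infty$ in all its variables and $\Phi_\iota=\sigma_\iota(t,x)\zeta+O(\e^2+|\zeta|^2)$, where $\sigma_\iota\sigma_\iota^\top=a$.
\end{enumerate}
Denote the normalised steps of the scheme and of the diffusion by
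\[
Z:=\e^{-1}\Phi_{\iota_0}(t,x;\e,\e\xi_0),\qquad Z^0:=\e^{-1}(X^{t,x}_{t+\e^2}-x).
\]
The next condition is the usual local definition of weak order two.
\begin{enumerate}
\item[(C4)] For all $t<T$, $x\in\R^d$ and $f\in C_b^\infty$, one has $\Ex f(x+\e Z)-\Ex f(x+\e Z^0)=O(\e^6)$.
\end{enumerate}
The second-order Taylor and Runge--Kutta schemes with Gaussian increments \cite{KP} and the Ninomiya--Victoir scheme \cite{NV} satisfy (C3) and (C4).

Let $\varphi$ be the standard normal density, $\varphi_a$ the centred normal density with covariance $a$, and $\He_i:=(-1)^i\varphi^{(i)}/\varphi$ the Hermite polynomials. Define
\begin{equation}\label{kappa}
\kappa_i(t,x):=\lim_{\e\to0}\frac{\Ex\He_i(\nabla\rho\cdot Z)-\Ex\He_i(\nabla\rho\cdot Z^0)}{\e^2},\qquad
\vartheta_*:=\frac{\kappa_4}{14}-\frac{\kappa_6}{504},
\end{equation}
where $\nabla\rho=\nabla\rho(t,x)$. We will see in Lemma~\ref{scheme} that the limits exist and belong to $C_b^\infty$. They can be computed from the It\^o--Taylor expansion, as in Example~\ref{ex2}.

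For $\vartheta\in C_b^\infty$ and $n$ so large that $\Delta|\vartheta|\le1/2$, let
\[
\pi_k(x,y):=1-\exp\{-2\rho(t_k,x)\rho(t_{k+1},y)(\Delta^{-1}-\vartheta(t_k,x))\}
\]
if $x\in D_{t_k}$ and $y\in D_{t_{k+1}}$, and $\pi_k(x,y):=0$ otherwise. Our approximation to $F(f)$ is
\[
F_n(f):=\Ex\, f(Y_n)\prod_{k=0}^{n-1}\pi_k(Y_k,Y_{k+1}).
\]
Finally, let $v(t,x):=\Ex[f(X_T^{t,x});X^{t,x}_s\in D_s,\ s\in[t,T]]$. For a function $U$ vanishing on the boundary, $\partial_\nu U$ denotes the boundary value of $U/\rho$, that is, the inward conormal derivative.

\section{Main results}\label{s3}

\begin{theorem}\label{T1}
Let \textnormal{(C1)--(C4)} hold. Then, uniformly over measurable $f$ with $|f|\le1$,
\begin{equation}\label{main}
F_n(f)-F(f)=\frac{16\,\Delta^{3/2}}{15\sqrt{2\pi}}\,
\Ex\bigl[\bigl((\vartheta_*-\vartheta)\partial_\nu v\bigr)(\tau,X_\tau);\tau<T\bigr]+O(n^{-2}).
\end{equation}
The same is true for exact sampling, $Y_k=X_{t_k}$, with $\vartheta_*=0$.
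\end{theorem}

We do not require $f$ to be continuous or to vanish at the boundary, so the non-crossing probability $F(1)$ is included. When $d=1$, $f=1$ and $D_t=(-\infty,g(t))$, the expectation in \eqref{main} is the expression given in \cite{LB24} for $\nabla_hF(g)$, with $h(t)=(\sigma(\vartheta_*-\vartheta))(t,g(t))$. Thus a wrong choice of $\vartheta$ acts as a displacement of the boundary of order $\Delta^{3/2}$.

\begin{corollary}\label{cor}
Let \textnormal{(C1)--(C4)} hold. If $\vartheta(\tau,X_\tau)=\vartheta_*(\tau,X_\tau)$ a.s.\ on $\{\tau<T\}$, then
\[
\sup_{|f|\le1}|F_n(f)-F(f)|=O(n^{-2}).
\]
Otherwise there are a horizon $T'\le T$ and a bounded $f$ for which $n^{3/2}(F_n(f)-F(f))$ has a non-zero limit.
\end{corollary}

We now describe the lattice chain of \cite{LB23}. As in that paper, take $d=1$, $T=1$ and $\sigma\equiv1$, the last normalisation being achieved by the Lamperti transform. Primes denote derivatives in $x$ and dots derivatives in $t$. In place of (C1)--(C4), assume the following.
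\begin{enumerate}
\item[(C5)] $\mu\in C_b^\infty$ and $D_t=(g_-(t),g_+(t))$, where $g_\pm\in C^2([0,1])$, $g_-<g_+$ and $x_0\in D_0$.
\end{enumerate}
Fix $\delta\in(0,\frac12]$ and $\gamma>0$. Let $\mathcal E_k$ be the lattice that divides $D_{t_k}$ into $\lfloor\gamma|D_{t_k}|\Delta^{-1/2-\delta}\rfloor$ equal parts if $1\le k<n$, and into $\lfloor\gamma|D_1|\Delta^{-1}\rfloor$ equal parts if $k=n$. Denote its span by $\ell_k$. Let $K_k(x,\cdot)$ be the normal density with mean and variance
\[
x+(\Delta\mu+\tfrac12\Delta^2\LL\mu)(t_k,x),\qquad \Delta\bigl(1+\tfrac12\Delta\mu'(t_k,x)\bigr)^2 .
\]
The chain starts at $x_0$ and jumps from $x$ at time $t_k$ to $y\in\mathcal E_{k+1}$ with probability proportional to $K_k(x,y)$. Its successive positions are joined by independent Brownian bridges. Let $\widehat F_n$ be the probability that the resulting path stays between the piecewise linear interpolations of $g_\pm$. It is computed as a product of $n$ substochastic matrices.

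Let $v$ correspond to $f=1$, and let $f_\pm(t)\,dt:=\Px(\tau\in dt,\ X_\tau=g_\pm(\tau))$.

\begin{theorem}\label{T2}
Under \textnormal{(C5)},
\begin{align*}
\lim_{n\to\infty}n^2\bigl(\widehat F_n-\Px(\tau>1)\bigr)
={}&-\sum_\pm\int_0^1h_\pm(t)\,v'(t,g_\pm(t))f_\pm(t)\,dt\\
&+\Ex\int_0^{\tau\wedge1}(\B v)(t,X_t)\,dt-\frac{f_+(1)+f_-(1)}{6\gamma^2},
\end{align*}
where the integrals converge absolutely and
\begin{align*}
h_\pm(t)&:=\tfrac1{12}\bigl(\ddot g_\pm(t)-(\LL\mu+2\mu'')(t,g_\pm(t))\bigr),\\
\B v&:=-\tfrac16(\LL^2\mu)v'+\bigl(\tfrac18(\mu')^2-\tfrac13(\LL\mu)'\bigr)v''-\tfrac16\mu''v'''.
\end{align*}
\end{theorem}

The term $\ddot g_\pm/12$ is the one identified in \cite{LB24}. The last term of the limit comes from the lattice at the terminal time. The other lattices contribute nothing, however small $\delta>0$ is.

\section{Auxiliary results}\label{s4}

In this section (C1)--(C4) are assumed and $\e$ is small. The letters $C,c$ denote positive constants that depend only on the bounds in the assumptions, on the bounds for $\vartheta$ and its derivatives, and on an upper bound for $T$.

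Since we will also need the forward equation, we work with a general operator
\[
\A:=\A_0+b_0,\qquad \A_0:=\partial_t+b\cdot\nabla+\tfrac12\sum a^{ij}\partial_i\partial_j,\qquad b,b_0\in C_b^\infty .
\]
The constants may then depend on the bounds for $b$ and $b_0$ too. Let $G(s,x;t,y)$ be the fundamental solution for $\A$, and $P(s,x;t,y)$ its Dirichlet Green function in the moving domain. The function $P$ solves $\A P=0$ in $(s,x)$ and the adjoint equation in $(t,y)$. It is smooth up to the lateral boundary, where it vanishes, and
\begin{equation}\label{green}
|\partial_s^i\partial_x^\alpha P|+|\partial_t^i\partial_y^\alpha P|
\le C_{i,\alpha}(t-s)^{-(d+2i+|\alpha|)/2}e^{-c|x-y|^2/(t-s)} .
\end{equation}
This standard estimate follows from $0\le P\le G$, the Gaussian upper bound for $G$ \cite[Ch.~1]{Friedman}, and the local Schauder estimates \cite[Ch.~IV, \S10]{LSU} in cylinders of radius $c\sqrt{t-s}$.

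Write $G_k,P_k$ for these kernels over $[t_k,t_{k+1}]$. For any one-step kernels $M_k$, put $M_{j,k}:=M_j\cdots M_{k-1}$, and for a function $U$ put $U_k:=U(t_k,\cdot)$. For a step from $(t_k,x)$, $x\in D_{t_k}$, to $(t_{k+1},y)$ we use the notation
\[
z:=\frac{y-x}{\e},\qquad u:=\frac{\rho(t_k,x)}\e,\qquad \eta:=\frac{\rho(t_{k+1},y)}\e,\qquad \omega_k(x):=(1+u)^{-3}.
\]
By (C2),
\begin{equation}\label{eta}
|\eta-u|\le C(1+|z|),\qquad \eta=u+\nabla\rho(t_k,x)\cdot z+O(\e(1+|z|^2)).
\end{equation}

Call a family of non-negative kernels $K=K^{t,\e}$, acting over the intervals $[t,t+\e^2]$, \emph{regular} if, uniformly in $(t,x,z)$,
\begin{equation}\label{reg}
\e^dK(x,x+\e z)=\varphi_{a(t,x)}(z)\Bigl(1+\sum_{j=1}^5\e^jp_j(t,x,z)\Bigr)+O(\e^6e^{-c|z|^2}),
\end{equation}
where the $p_j$ are polynomials in $z$ with $C_b^\infty$ coefficients. The following fact is classical. We recall its proof because we need the degrees.

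\begin{lemma}\label{heat}
The kernels $G(t,x;t+\e^2,y)$ form a regular family whose polynomials $p_j^0$ have degree at most $3j$.
\end{lemma}

\begin{proof}
Put $z=(y-x)/\sqrt s$ and $p^0_0=1$. Substitute $s^{-d/2}\varphi_{a(t,x)}(z)\sum_{j\le5}s^{j/2}p_j^0(z)$ into the forward equation at $(t+s,y)$, and expand the coefficients about $(t,x)$. Equating powers of $s$ gives equations
\[
\Bigl(j+z\cdot\nabla-\sum a^{il}(t,x)\partial_i\partial_l\Bigr)p_j^0=r_j ,
\]
where $r_j$ is a polynomial to which $p^0_{j-l}$ contributes degree at most $\deg p^0_{j-l}+l+2$, for $l\ge1$. The operator on the left is invertible on the polynomials of any given degree, so induction gives $\deg p_j^0\le3j$. The residual in the forward equation is $O(s^{2-d/2}e^{-c|z|^2})$. Duhamel's formula and the Gaussian bound for $G$ now give \eqref{reg}.
\end{proof}

For a regular $K$, put $\bar p_j:=p_j-p_j^0$. By Taylor's formula,
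\begin{equation}\label{taylor}
(K-G)f(x)=\sum_{j+|\alpha|\le5}\e^{j+|\alpha|}\frac{\partial^\alpha f(x)}{\alpha!}\int z^\alpha\bar p_j\varphi_a\,dz+O(\e^6\|f\|_{C^5}).
\end{equation}
We call $K$ \emph{admissible for} $\A$ if $\bar p_1=0$, $\deg\bar p_2\le6$, and all the integrals in \eqref{taylor} vanish. For such $K$ we set
\begin{equation}\label{kappa2}
\kappa_i:=\int\He_i(\nabla\rho\cdot z)\,\bar p_2\varphi_a\,dz .
\end{equation}

\begin{lemma}\label{scheme}
The one-step law of the scheme is within total variation distance $O(\e^6)$ of a kernel $K$ admissible for $\LL$, uniformly in $(t,x)$. Definitions \eqref{kappa} and \eqref{kappa2} agree.
\end{lemma}

\begin{proof}
Fix $\iota$. On the ball $|\xi|\le\log(1/\e)$ we have $Z=\sigma_\iota\xi+\e N(\e,\xi)$. Here $N$ and its derivatives are bounded by polynomials in $|\xi|$, and the Taylor coefficient of $\e^l$ in $\e N$ is a polynomial of degree at most $l+1$. The map
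\[
\xi\mapsto\xi':=\xi+\e\sigma_\iota^\top a^{-1}N
\]
is $C^1$-close to the identity on this ball. It is therefore a diffeomorphism onto a set containing the ball of half the radius, and its inverse has the same structure. Also, $Z=\sigma_\iota\xi'$.

By the change of variables formula, the logarithm of the density of $\xi'$ relative to the standard normal one has an expansion in $\e^l$, $l\ge1$, with polynomial coefficients of degree at most $l+2$. Exponentiating gives coefficients of degree at most $3l$ and, after order five, a remainder $O(\e^6(1+|\xi'|)^C)$. The mass outside the balls is smaller than any power of $\e$. Now condition on $\sigma_\iota\xi'=z$ and average over $\iota$. This shows that the law of $Z$ is within $O(\e^6)$ of the main term in \eqref{reg}, with $\deg p_j\le3j$. Define $K$ by restricting that term to $|z|\le\log(1/\e)$, where it is positive.

By (C4), all the integrals in \eqref{taylor} vanish. In particular, $\bar p_1$ is orthogonal to the polynomials of degree at most four, and hence to itself. The last assertion follows because all moments of $Z$ and $Z^0$ are bounded.
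\end{proof}

Fix $\bar x\in\R^d$ and put $\varpi(y):=\exp\sqrt{1+|y-\bar x|^2}$. For a kernel $M$, let
\[
M^\sharp(y,x):=\varpi(y)M(x,y)/\varpi(x),
\]
regarded as a kernel in reversed time. Then $G^\sharp$ and $P^\sharp$ are the fundamental solution and the Green function of $\LL^\sharp:=\varpi\LL^*\varpi^{-1}$. In reversed time this is an operator of the form $\A$, with the same $a$ and with bounds uniform in $\bar x$.

\begin{lemma}\label{dual}
If $K$ is admissible for $\LL$, then $K^\sharp$ is admissible for $\LL^\sharp$, and $\kappa_i^\sharp=(-1)^i\kappa_i$.
\end{lemma}

\begin{proof}
Re-expand \eqref{reg} and the ratio $\varpi(y)/\varpi(x)$ about the point $(t+\e^2,y)$. This shows that $K^\sharp$ is regular. Doing the same for $G$ and subtracting, we get $\bar p_1^{\,\sharp}=0$ and $\bar p_2^{\,\sharp}(z)=\bar p_2(-z)$. For smooth compactly supported $f$ and $g$,
\[
\int g\,(K^\sharp-G^\sharp)f\,dy=\int\frac f\varpi\,(K-G)(\varpi g)\,dx=O(\e^6).
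\]
Comparing this with \eqref{taylor} for $K^\sharp-G^\sharp$, we see that the required integrals vanish.
\end{proof}

Put
\[
\psi_u(\eta):=\eta\min\{1,e^{-2u\eta}\},\qquad u>0,\ \eta\in\R .
\]
We call a function of $(u,\eta)$ \emph{localised} if, for every $p$, its absolute value is at most $C_p(1+u)^{-p}(1+|\eta-u|)^{C_p}$. This property is preserved under multiplication by polynomials and under Gaussian smoothing in $\eta$ with variance at most one. The function $\psi_u$ has a Lipschitz derivative, and $\psi_u,\psi_u',\psi_u''$ are localised. Indeed, they grow at most polynomially, and they are $O(e^{-cu^2})$ when $u\ge1$ and $|\eta-u|\le u/2$.

We will use the product rule in the form
\begin{equation}\label{prod}
\A(\rho w)=\rho\A w+w\A_0\rho+\nabla\rho\cdot a\nabla w .
\end{equation}
The integral in the next lemma is a priori of order $\e$. The lemma gains three powers of $\e$.

\begin{lemma}\label{key}
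Suppose that, on $[t_k,t_{k+1}]\times\R^d$, the function $w$ and its derivatives of order at most three are bounded by one, and $|\A(\rho w)|\le\rho^2$. Then, for $x\in D_{t_k}$,
\[
\Bigl|\int G_k(x,y)\,\e\psi_u(\eta)\,w_{k+1}(y)\,dy\Bigr|\le C\e^4\omega_k(x).
\]
\end{lemma}

\begin{proof}
Fix $x$, and hence $u$. With $B$ a scalar Brownian motion, $s\in[t_k,t_{k+1}]$ and $r\in\R$, set
\begin{gather*}
\Gamma(s,r):=\e\,\Ex\,\psi_u\bigl((r+B_{t_{k+1}-s})/\e\bigr),\qquad H:=\Gamma-r\Gamma',\\
\Xi:=(t_{k+1}-s)H-\tfrac12(t_{k+1}-s)^2\Gamma'',
\end{gather*}
where primes denote derivatives in $r$. Then
\[
\dot\Gamma+\tfrac12\Gamma''=0,\qquad \dot H+\tfrac12H''=-\Gamma'',\qquad \dot\Xi+\tfrac12\Xi''=-H .
\]
As functions of $(u,r/\e)$, the quantities $\e^{-1}H$, $\e^{j-1}\Gamma^{(j)}$ and $\e^{j-3}\Xi^{(j)}$, $j\le2$, are localised uniformly in $s$. For $\Xi$ this holds because each derivative of $\Gamma$ beyond the second costs a factor $(t_{k+1}-s)^{-1/2}$, which the prefactors absorb.

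Observe that
\[
\varphi(\eta-u)\psi_u(\eta)=\eta\,\varphi(|\eta|+u)
\]
is odd in $\eta$. Put $m:=\int\eta^2\varphi(|\eta|+u)\,d\eta$. Differentiating the Gaussian kernel, we find that at the point $(s,r)=(t_k,\e u)$
\[
\Gamma=0,\qquad\Gamma'=m,\qquad\Gamma''=-2um/\e,\qquad\text{and so}\quad\Xi=0 .
\]
Let $w_*:=(\A w)(t_k,x)$ and $U:=\Gamma(s,\rho)w+w_*\Xi(s,\rho)$. Then $U(t_k,x)=0$ and $U_{k+1}(y)=\e\psi_u(\eta)w_{k+1}(y)$. By It\^o's formula, the integral in the lemma equals
\[
\int_{t_k}^{t_{k+1}}\!\!\int G(t_k,x;s,y)\,\A U(s,y)\,dy\,ds .
\]
Using \eqref{prod}, we compute
\begin{align*}
\A U={}&H\,(\A w-w_*)+\Gamma'\A(\rho w)+\tfrac12(|\nabla\rho|_a^2-1)(\Gamma''w+w_*\Xi'')\\
&+w_*(\Xi'\A_0\rho+b_0\Xi).
\end{align*}
By (C2) and the assumptions on $w$, each term is bounded by $\e^2(1+|y-x|/\e)$ times a localised function of $(u,\rho(s,y)/\e)$. The Gaussian bound for $G$ completes the proof.
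\end{proof}

For an admissible $K$, put $Q_k(x,y):=K_k(x,y)\pi_k(x,y)$. For $i\ge3$ let
\begin{align*}
J_i(u)&:=-\int_\R\psi_u(\eta)\He_i(\eta-u)\varphi(\eta-u)\,d\eta\\
&\phantom{:}=\int_0^\infty\eta\He_i(\eta-u)\bigl(\varphi(\eta-u)-\varphi(\eta+u)\bigr)d\eta,
\end{align*}
and set
\[
J_0(u):=\int_0^\infty2u\eta^2\varphi(\eta+u)\,d\eta,\qquad
J(t,x):=\sum_{i=4}^6\frac{\kappa_i}{i!}J_i(\rho/\e)-\vartheta J_0(\rho/\e).
\]
All the $J_i$ decay at a Gaussian rate. The next two lemmas remain valid, with the same proofs, if $\vartheta$ in $\pi_k$ is evaluated at the other end of the step. By Lemma~\ref{dual}, they therefore apply to $Q^\sharp$ as well.

\begin{lemma}\label{local}
Let $U$ solve $\A U=0$ in the moving domain for $t\in[t_k,t_{k+1}]$ and vanish on the lateral boundary. If $U$ and its derivatives of order at most eight are bounded by one, then on $D_{t_k}$
\[
Q_kU_{k+1}-U_k=\e^3(JU/\rho)_k+O(\e^4\omega_k+\e^6).
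\]
\end{lemma}

\begin{proof}
The function $w:=U/\rho$ has bounded derivatives up to order seven. Extend it across the boundary, by higher-order reflection along the flow of $a\nabla\rho$, so that it keeps this property and vanishes for $\rho<-c$. Extend $U$ as $\rho w$. Then $|\A U|\le C\min\{1,(\rho^-)^4\}$.

Let $\pi^0$ be $\pi_k$ with $\vartheta=0$. We have
\[
\pi_kU_{k+1}=U_{k+1}-\e\psi_u(\eta)w_{k+1}+(\pi_k-\pi^0)U_{k+1},
\]
and we integrate the three terms against $K_k$. By \eqref{taylor} and It\^o's formula, the first gives $G_kU_{k+1}+O(\e^6)=U_k+O(\e^6)$.

In the second term, the contribution of $G_k$ is $O(\e^4\omega_k)$ by Lemma~\ref{key}. Consider that of $K_k-G_k$. As $\psi_u$ is localised, we may assume that $\rho(t_k,x)\le c$. Then $\nu:=\nabla\rho/|\nabla\rho|_a=\nabla\rho+O(\e u)$. By \eqref{eta}, \eqref{reg} and the localisation of $\psi_u$ and $\psi_u'$, the contribution is
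\[
-\e^3w_k(x)\int\psi_u(u+\nu\cdot z)\,\bar p_2\varphi_a\,dz+O(\e^4\omega_k).
\]
Under $\varphi_a$, the variable $\nu\cdot z$ is standard normal. The conditional mean of $\bar p_2$ given $\nu\cdot z$ is a polynomial of degree at most six that is orthogonal to all cubics. By \eqref{kappa2}, it equals $\sum_{i=4}^6(\kappa_i+O(\e u))\He_i(\nu\cdot z)/i!$. This produces the sum in $J$.

Finally, for $\eta>0$,
\[
\pi_k-\pi^0=-2\e^2\vartheta u\eta e^{-2u\eta}+O(\e^4e^{-u\eta}).
\]
The same approximations show that the third term gives $-\e^3\vartheta w_kJ_0(u)+O(\e^4\omega_k)$.
\end{proof}

\begin{lemma}\label{stab}
One has $Q_{j,k}1\le C$ and $\sum_{k=j}^{n}Q_{j,k}\omega_k\le C$.
\end{lemma}

\begin{proof}
The first bound follows from $K_k1=1+O(\Delta)$. For the second, put $\Psi(\eta):=2-(1+\eta)^{-1}$, $\Psi_k(x):=\Psi(u)$ and
\[
\chi_u(\eta):=(1-e^{-2u\eta})\Psi(\eta)\ind_{\eta>0}-\Psi(u).
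\]
Considering separately the case $u\ge1$, $|\eta-u|\le u/2$, one sees that
\[
|\chi_u|+|\chi_u'|\le C(1+u)^{-2}(1+|\eta-u|)^3 .
\]
Since $\bigl||\nabla\rho|_a-1\bigr|\le C\e^2u^2$, relations \eqref{eta} and \eqref{reg} give
\[
Q_k\Psi_{k+1}-\Psi_k=\int\chi_u(\eta)\varphi(\eta-u)\,d\eta+O\bigl(\e(1+u)^{-2}+\e^2\bigr).
\]
The error term is at most $\frac12\omega_k+C\e^2$. Let $B$ be a Brownian motion started at $u$, and $\tau_0$ its hitting time of zero. By the reflection principle, It\^o's formula and Jensen's inequality, the integral is
\begin{align*}
\Ex[\Psi(B_1);\tau_0>1]-\Psi(u)&=-\Px(\tau_0\le1)-\Ex\int_0^{1\wedge\tau_0}\frac{ds}{(1+B_s)^3}\\
&\le-\int_0^1\Ex(1+B_{s\wedge\tau_0})^{-3}ds\le-(1+u)^{-3}.
\end{align*}
Hence $\frac12\omega_k\le\Psi_k-Q_k\Psi_{k+1}+C\Delta$. Apply $Q_{j,k}$ and sum over $k$.
\end{proof}

Write $R_{j,k}:=Q_{j,k}-P_{j,k}$. If $U$ satisfies the assumptions of Lemma~\ref{local} on $[t_j,t_l]$, the last two lemmas give
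\begin{equation}\label{smooth}
R_{j,l}U_l=\sum_{k=j}^{l-1}Q_{j,k}(Q_kU_{k+1}-U_k)
=\e^3\sum_{k=j}^{l-1}Q_{j,k}(JU/\rho)_k+O(\e^4)=O(\e^3).
\end{equation}
We now pass to rough data. From here on, kernels without $\sharp$ refer to $\A=\LL$.

\begin{lemma}\label{rough}
Let $j<k$. If $|g|\le1$, then $|R_{j,k}g|\le C(k-j)^{-3/2}$. If $|g|\le\omega_k$, then $|R_{j,k}g|\le C(k-j)^{-2}$.
\end{lemma}

\begin{proof}
Put $\lambda^2:=t_k-t_j$. Divide time by $\lambda^2$, and divide space and $\rho$ by $\lambda$. This preserves admissibility and all the bounds in (C1), (C2) and \eqref{reg}, replaces $\vartheta$ with $\lambda^2\vartheta$, and leaves $u$ unchanged. We may therefore assume that $j=0$, $k=n$ and $T=1$, provided that our estimates are uniform over the rescaled problems. Let $e(n)$ be the supremum of $|R_{0,n}g|$ over these problems and all $|g|\le1$. By Lemma~\ref{stab}, $e(n)$ is bounded.

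With $m:=\lfloor n/2\rfloor$, we have the identity
\begin{equation}\label{halve}
R_{0,n}=R_{0,m}P_{m,n}+P_{0,m}R_{m,n}+R_{0,m}R_{m,n}.
\end{equation}
Put $\|g\|_*:=\sup_x\int_{D_1}e^{-|y-x|}|g(y)|\,dy$. By \eqref{green}, the solution with terminal value $g$ has derivatives $O(\|g\|_*)$ for $t\le1/2$. So \eqref{smooth} bounds $R_{0,m}P_{m,n}g$ by $C\e^3\|g\|_*$.

Next let $q:=P(0,\bar x;\cdot,\cdot)$. The function $\varpi q$ solves $\LL^\sharp(\varpi q)=0$ and has bounded derivatives for $t\ge1/3$. Applying \eqref{smooth} to $Q^\sharp$, we get
\[
|P_{0,m}R_{m,n}g(\bar x)|=\Bigl|\int\frac g\varpi\,R_{m,n}^\sharp(\varpi q_m)\,dy\Bigr|\le C\e^3\|g\|_* .
\]
Consequently, for $|g|\le1$,
\begin{equation}\label{rec}
|R_{0,n}g|\le Cn^{-3/2}\|g\|_*+e(m)e(n-m).
\end{equation}

We claim that $e(n)\to0$. Fix a small $\beta>0$, put $l:=n-\lfloor\beta^4n\rfloor$, and write
\[
R_{0,n}g=R_{0,l}P_{l,n}g+Q_{0,l}R_{l,n}g .
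\]
The first term is $O_\beta(\e^3)$ by \eqref{smooth}.

Suppose that $\rho(t_l,x)>\beta$. Up to a factor $1+O(\e^6)$, $K_k$ is a probability kernel whose increments have mean and variance $O(\Delta)$. By Kolmogorov's inequality, the corresponding chain and the diffusion, started at $(t_l,x)$, each stay in $\{\rho>\beta/2\}$ with probability $1-O(\beta^2)$. On that event the product of the $\pi_k$ is $1-o(1)$. Moreover, since $\bar p_1=0$, the kernels $K_{l,n}$ and $G_{l,n}$ are within $C(n-l)\e^2\le C\beta^4$ of each other in total variation. Thus $|R_{l,n}g(x)|\le C\beta^2+o(1)$.

To deal with the other $x$, choose $\chi\in C_b^\infty$ with $\ind_{|\rho_l|\le\beta}\le\chi\le\ind_{|\rho_l|\le2\beta}$. By \eqref{taylor} and telescoping,
\[
Q_{0,l}\chi\le K_{0,l}\chi=G_{0,l}\chi+O_\beta(\e^4)\le C\beta+o(1).
\]
Hence $\limsup e(n)\le C\beta$, which proves the claim.

For large $n$, \eqref{rec} now gives $e(n)\le Cn^{-3/2}+\frac1{10}e(\lceil n/2\rceil)$. By induction, $e(n)\le Cn^{-3/2}$. The second assertion follows from \eqref{rec}, because $\|\omega_n\|_*\le C\e$.
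\end{proof}

The next lemma turns sums over the boundary layer into boundary integrals. We denote the surface measure by $dS$.

\begin{lemma}\label{layer}
For $t\in[t_j,t_l)$ and $0<\rho<c$, let $U$ solve an equation $\A U=0$, in direct or reversed time, and let $U$ vanish on the lateral boundary. Suppose that
\[
|\partial_t^i\partial_x^\alpha U|\le C_{i,\alpha}(T-t)^{-i-|\alpha|/2},\qquad |g|+|\partial_tg|+|\nabla g|\le C/\varpi,\qquad |I(u)|\le Ce^{-cu^2}.
\]
Then
\[
\sum_{k=j}^{l-1}\int_{0<\rho_k<c}U_kg_kI(\rho_k/\e)\,dx
=\int_0^\infty uI(u)\,du\int_{t_j}^{t_l}\!\!\int_{\partial D_t}g\,\partial_\nu U\,\frac{dS}{|\nabla\rho|}\,dt+O(\e).
\]
\end{lemma}

\begin{proof}
Fix $t$ and put $s:=T-t$. Parametrise the layer by the flow of $a\nabla\rho/|\nabla\rho|_a^2$ started on $\partial D_t$. The flow parameter is $r=\rho$, and $dx=(1+O(r))\,dr\,dS/|\nabla\rho|$. By \eqref{prod}, the function $w:=U/\rho$ satisfies $\partial_rw=-w\A_0\rho$ at $r=0$. Hence
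\[
U=r\,\partial_\nu U+O(r^2s^{-1/2}+r^3s^{-3/2}).
\]
Let $M(t)$ be the integral over $\partial D_t$ in the statement. The $k$th summand equals
\[
\Delta M(t_k)\int_0^\infty uI(u)\,du+O(\e^3s^{-1/2}+\e^4s^{-3/2}),\qquad s=(n-k)\Delta,
\]
and these errors sum to $O(\e)$. Since $|M|\le Cs^{-1/2}$ and $|\dot M|\le Cs^{-3/2}$, the Riemann sum for $M$ differs from its integral by $O(\e)$ as well.
\end{proof}

\begin{lemma}\label{const}
The numbers $I_i:=\int_0^\infty uJ_i(u)\,du$ are
\[
I_0=\tfrac8{15}\varphi(0),\quad I_3=-\tfrac12,\quad I_4=\tfrac{32}{35}\varphi(0),\quad I_5=0,\quad I_6=-\tfrac{16}{21}\varphi(0).
\]
\end{lemma}

\begin{proof}
We use $\int_0^\infty s^{2j+1}\varphi(s)\,ds=2^jj!\,\varphi(0)$. The substitution $s=u+\eta$ gives $I_0=\frac1{15}\int_0^\infty s^5\varphi(s)\,ds$.

For $i\ge3$, integrating by parts twice shows that the part of $J_i$ containing $\varphi(\eta-u)$ equals $\varphi^{(i-2)}(u)$. Its contribution to $I_i$ is $-\frac12$ for $i=3$ and $\varphi^{(i-4)}(0)$ for $i\ge4$. From this we must subtract
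\[
\frac18\int_0^\infty\varphi(s)\int_{-s}^s(s^2-z^2)\He_i(z)\,dz\,ds,
\]
which vanishes for odd $i$. The monomials $1,z^2,z^4,z^6$ contribute $\varphi(0)$ times $\frac13,\frac4{15},\frac{24}{35},\frac{64}{21}$, respectively. So the last integral is $\frac3{35}\varphi(0)$ for $i=4$ and $-\frac5{21}\varphi(0)$ for $i=6$.
\end{proof}

\section{Proofs of main results}\label{s5}

Constants may now depend on $x_0$. Put $q:=P(0,x_0;\cdot,\cdot)$, and let $\langle\cdot,\cdot\rangle$ denote the integral of a product over the relevant section $D_{t_k}$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $K$ from Lemma~\ref{scheme}, or $K=G$ in the case of exact sampling. Then $F_n(f)-F(f)=R_{0,n}f(x_0)+O(\e^4)$. We use \eqref{halve}, in which the last term is $O(\e^6)$ by Lemma~\ref{rough}.

\medskip\noindent\textbf{Step 1.} The function $v$ has bounded derivatives on $[0,t_m]$, so \eqref{smooth} gives
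\[
R_{0,m}v_m(x_0)=\e^3\sum_{k<m}Q_{0,k}(Jv/\rho)_k(x_0)+O(\e^4).
\]
Replacing $Q_{0,k}$ with $P_{0,k}$ changes the sum by $O(\e)$. Indeed, $|(Jv/\rho)_k|\le C\omega_k$, so by Lemma~\ref{rough} the terms with $k>1/\e$ change by at most $C\sum_{k>1/\e}k^{-2}$ in total. For $k\le1/\e$, a fourth moment bound for the displacement from $x_0$ gives $(Q_{0,k}+P_{0,k})\omega_k(x_0)\le C(t_k^2+\e^3)\le C\e^2$. Therefore
\begin{equation}\label{first}
R_{0,m}P_{m,n}f(x_0)=\e^3\sum_{0<k<m}\langle q_k,(Jv/\rho)_k\rangle+O(\e^4).
\end{equation}

\noindent\textbf{Step 2.} Telescoping in the other direction,
\[
P_{0,m}R_{m,n}f(x_0)=\sum_{k=m+1}^n\langle q_{k-1}Q_{k-1}-q_k,\;Q_{k,n}f\rangle .
\]
Apply Lemma~\ref{local} to $Q^\sharp$ and $\varpi q$, with $\bar x=x_0$. It gives
\[
q_{k-1}Q_{k-1}-q_k=\e^3(J^\sharp q/\rho)_k+O\bigl((\e^4\omega_k+\e^6)/\varpi\bigr),
\]
where $J^\sharp$ differs from $J$ only in the sign of $\kappa_5$. The remainders contribute $O(\e^4)$, by Lemma~\ref{stab} for $Q^\sharp$ and the integrability of $1/\varpi$.

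The $L^1$-norm of $(J^\sharp q/\rho)_k$ is $O(\e)$. So the term $k=n$ can be dropped, and by Lemma~\ref{rough} replacing $Q_{k,n}f$ with $v_k$ in the others costs at most $C\e^4\sum_{k<n}(n-k)^{-3/2}$. Thus
\begin{equation}\label{second}
P_{0,m}R_{m,n}f(x_0)=\e^3\sum_{m<k<n}\langle(J^\sharp q/\rho)_k,v_k\rangle+O(\e^4).
\end{equation}

\noindent\textbf{Step 3.} Take $c<\rho(0,x_0)/2$. In \eqref{first} and \eqref{second}, the region $\{\rho\ge c\}$ contributes less than any power of $\e$. Apply Lemma~\ref{layer} to each of the terms in $J$ and $J^\sharp$, with $U=\varpi q$ in \eqref{first} and $U=v$ in \eqref{second}. Its assumptions hold by \eqref{green}. By Lemma~\ref{const}, for either sign of $\kappa_5$,
\[
\sum_{i=4}^6\frac{\kappa_iI_i}{i!}-\vartheta I_0
=\varphi(0)\Bigl(\frac{4\kappa_4}{105}-\frac{\kappa_6}{945}-\frac{8\vartheta}{15}\Bigr)
=\frac{8\varphi(0)}{15}(\vartheta_*-\vartheta).
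\]
Hence
\[
R_{0,n}f(x_0)=\frac{8\varphi(0)}{15}\,\e^3\int_0^T\!\!\int_{\partial D_t}(\vartheta_*-\vartheta)\,\partial_\nu v\,\partial_\nu q\,\frac{dS}{|\nabla\rho|}\,dt+O(\e^4).
\]
By Green's formula, the law of $(\tau,X_\tau)$ on $\{\tau<T\}$ is $\frac12\partial_\nu q\,|\nabla\rho|^{-1}dS\,dt$. This gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first assertion is immediate. For the second, suppose that the expectation in \eqref{main} vanishes for all horizons $T'\le T$ and all bounded $f$. For a smooth $w$ with compact support in $(0,T)\times\R^d$, It\^o's formula gives
\[
(\rho w)(t,x)=-\int_t^T\!\!\int P(t,x;T',y)\,\LL(\rho w)(T',y)\,dy\,dT' .
\]
The inner integral is a function $v$ for the horizon $T'$. By \eqref{green}, we may apply $\partial_\nu$ under the outer integral and use Fubini's theorem. We obtain $\Ex[((\vartheta_*-\vartheta)w)(\tau,X_\tau);\tau<T]=0$ for all such $w$. So $\vartheta=\vartheta_*$ at the exit point a.s.
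\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Here $\rho$ denotes the distance to the nearer boundary, $L:=\log n$, and $\ngl$ stands for a quantity uniformly smaller than any power of $\e$. We call such quantities negligible. All one-step kernels are negligible for $|z|>L$.

By Poisson summation, the normalising sums $\ell_{k+1}\sum_yK_k(x,y)$ equal $1+\ngl$, cf.\ \cite[Lemma~2]{LB23}. For $|z|\le L$, a bridge reaches the farther boundary with negligible probability. We may therefore omit the normalisation and use the kernels
\[
Q_k:=K_k\pi_k,\qquad \pi_k:=(1-e^{-2u_+\eta_+})(1-e^{-2u_-\eta_-}),
\]
where $u_\pm,\eta_\pm$ are the distances to $g_\pm$ divided by $\e$, and $\pi_k=0$ outside the domain. Thus $\widehat F_n=\hat v_0(x_0)+\ngl$, where
\[
\hat v_n:=1,\qquad \hat v_k(x):=\ell_{k+1}\sum_{y\in\mathcal E_{k+1}}Q_k(x,y)\hat v_{k+1}(y),\quad x\in D_{t_k}.
\]

Mapping $D_t$ affinely onto $(0,1)$ leads to equations whose coefficients are smooth in space and Lipschitz in time. So the local Schauder estimates of order $3+\alpha$ apply \cite[Ch.~IV, \S10]{LSU}. Together with the bound $1-v\le Ce^{-c\rho^2/(1-t)}$, they show that $v',v'',v'''$ are continuous up to the boundary for $t<1$, and that
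\begin{equation}\label{vreg}
|v^{(j)}(t,x)|\le C(1-t)^{-j/2}e^{-c\rho^2/(1-t)},\qquad j=1,2,3 .
\end{equation}
They also show that $f_\pm=\frac12|q'(\cdot,g_\pm)|$ is continuous and that, uniformly in $t\in(0,1]$,
\begin{equation}\label{qreg}
q(t,x)=(2f_\pm(t)+o(1))\rho\qquad\text{as }x\to g_\pm(t).
\end{equation}

\medskip\noindent\textbf{Step 1.} We first compare the one-step kernels for $|z|\le L$. Put $A(t,x):=\int_0^x\mu(t,y)\,dy$ and $V:=\dot A+\frac12(\mu^2+\mu')$, so that $V'=\LL\mu$. Let $b$ be a standard Brownian bridge. By Girsanov's theorem,
\begin{equation}\label{girs}
G_k(x,y)=\frac{\varphi(z)}\e\,e^{A(t_{k+1},y)-A(t_k,x)}\,
\Ex\exp\Bigl\{-\Delta\int_0^1V(t_k+s\Delta,x+\e sz+\e b_s)\,ds\Bigr\}.
\end{equation}
As $b$ is centred, deleting it changes the expectation by a factor $1+O(\e^4)$. Taylor expansion of the logarithms of $G_k$ and $K_k$ then gives
\begin{equation}\label{ratio}
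K_k/G_k=1-\tfrac16\e^3\mu''(t_k,x)\He_3(z)+O(\e^4(1+|z|)^C).
\end{equation}

Suppose that $g_+$ is the boundary nearer to $x$, and measure both $u$ and $\eta$ from it. Up to a negligible error, $P_k$ is given by \eqref{girs} with the expectation restricted to paths that stay below $g_+$. Shift the path by the difference between $g_+$ and its chord over $[t_k,t_{k+1}]$. This difference is $O(\e^4)$ and vanishes at both ends. The Cameron--Martin formula and integration by parts give
\[
P_k=G_k\,\Ex[e^S;\mathcal H^c]+\ngl,\qquad \mathcal H:=\{b_s\ge(1-s)u+s\eta\text{ for some }s\}.
\]
Here $\Px(\mathcal H)=e^{-2u\eta}$, $\Ex e^S=1$, $|S|\le C\e^3(1+\|b\|_\infty)$, and
\[
S=\e^3\int_0^1\bigl(\ddot g_+(t_k+s\Delta)-\LL\mu(t_k,x)\bigr)b_s\,ds+O\bigl(\e^4(1+|z|+\|b\|_\infty)^2\bigr).
\]

We draw two conclusions. First, $\Px(\|b\|_\infty>L)$ is negligible, so \eqref{ratio} implies that $Q_k=P_k(1+O(\e^3L^C))+\ngl$. Multiplying at most $n=\e^{-2}$ such relations, we get, uniformly,
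\begin{equation}\label{comp}
Q_{j,k}(x,y)=(1+o(1))P_{j,k}(x,y)+\ngl .
\end{equation}
Second, $G_k\pi_k-P_k=G_k\Ex[e^S-1;\mathcal H]+\ngl$. Put $\lambda_\pm(t):=\ddot g_\pm(t)-\LL\mu(t,g_\pm(t))$. The continuity of $\ddot g_+$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{bridge}
G_k\pi_k-P_k=\e^3G_k\Bigl(\lambda_+(t_k)\,\Ex\Bigl[\int_0^1b_s\,ds;\mathcal H\Bigr]+o(1)(1+u+|z|)^Ce^{-u\eta}\Bigr)+\ngl .
\end{equation}
The lower boundary is treated by the reflection $x\mapsto-x$.

\medskip\noindent\textbf{Step 2.} Next we remove the lattices. Fix $1\le k<n$, $x\in D_{t_{k-1}}$ and $\tilde x\in D_{t_{k+1}}$. Apply the Euler--Maclaurin formula on $D_{t_k}$ to the function
\[
y\mapsto Q_{k-1}(x,y)Q_k(y,\tilde x).
\]
In the variable $y/\e$, each derivative of this function is $O(\e^{-2})$ and the mesh is $O(\e^{2\delta})$. So the remainder is smaller than any given power of $\e$ if enough terms are taken. It remains to estimate the odd derivatives at the endpoints.

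Consider the endpoint $g_-(t_k)$. Let $\e u$, $\e\eta$ and $\e\tilde u$ be the distances from $x$, $y$ and $\tilde x$ to $g_-$ at the respective times. The derivatives at $\eta=0$ are negligible unless $u,\tilde u\le L$. In that case the other boundary can be ignored, and our function is
\[
4\sinh(u\eta)\sinh(\tilde u\eta)\,e^{\Lambda(\eta)},\qquad
\Lambda(\eta):=\log K_{k-1}(x,y)+\log K_k(y,\tilde x)-(u+\tilde u)\eta .
\]
Evaluate $\mu$ and $\mu'$ at $(t_k,g_-(t_k))$, and put $\beta:=\dot g_-(t_k)-\mu$. At $\eta=0$, up to errors $O(\e^3L^2)$,
\[
\partial_\eta\log K_{k-1}=\frac{u(1+\e^2\mu')-\e\beta}{1+\e^2\mu'},\qquad
\partial_\eta\log K_k=\frac{(\tilde u+\e\beta)(1+\e^2\mu')}{1+\e^2\mu'} .
\]
Hence $\Lambda'(0)=O(\e^3L^2)$. Also, for $\eta\in[0,1]$, we have $\Lambda''=O(1)$ and $\Lambda^{(j)}=O(\e^3L^2)$ for $j\ge3$.

The product of the two hyperbolic sines is even and vanishes at zero. It follows that the first derivative of our function vanishes at zero, and that its other odd derivatives there are $O(\e^3L^Cu\tilde ue^{\Lambda(0)})$. On the other hand, its integral over $\eta\in[0,1]$ is at least $cu\tilde ue^{\Lambda(0)}$. So the relative error of the quadrature is $O(\e^{3+8\delta}L^C)$. Multiplying by $\ell_{k+1}\hat v_{k+1}(\tilde x)$ and summing over $\tilde x$, we obtain
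\begin{equation}\label{quad}
\hat v_{k-1}=\bigl(1+O(\e^{3+8\delta}L^C)\ind_{\rho\le\e L}\bigr)Q_{k-1}\hat v_k+\ngl,\qquad1\le k<n .
\end{equation}

At the last step, $\ell_n\sim\e^2/\gamma$, and the inward derivative of $Q_{n-1}(x,\cdot)$ at the nearer endpoint is $2u\e^{-1}K_{n-1}+\ngl$. The Euler--Maclaurin formula gives
\begin{equation}\label{last}
\hat v_{n-1}=Q_{n-1}1-\frac{\e^2}{6\gamma^2}\bigl(u\varphi(u)+o(1)e^{-cu^2}\bigr)+\ngl .
\end{equation}
Iterating \eqref{quad} and using \eqref{comp} and \eqref{last}, we get $Q_{k-1}\hat v_k\le C(v_{k-1}+\e^2)$. On $\{\rho\le\e L\}$ this is at most $CL(n-k)^{-1/2}$, by \eqref{vreg}. By \eqref{comp} and \eqref{qreg}, that set has $Q_{0,k-1}(x_0,\cdot)$-measure $O(\e^2L^2)$. Therefore
\[
|\hat v_0(x_0)-Q_{0,n-1}\hat v_{n-1}(x_0)|\le C\e^{5+8\delta}L^C\sum_{k<n}(n-k)^{-1/2}=o(\e^4).
\]
Now integrate \eqref{last} against $Q_{0,n-1}(x_0,\cdot)$. Using \eqref{comp}, \eqref{qreg} and $\int_0^\infty u^2\varphi(u)\,du=\frac12$, we arrive at
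\begin{equation}\label{lat}
\widehat F_n=Q_{0,n}1(x_0)-\e^4\,\frac{f_+(1)+f_-(1)}{6\gamma^2}+o(\e^4).
\end{equation}

\medskip\noindent\textbf{Step 3.} It remains to evaluate
\begin{equation}\label{tel}
Q_{0,n}1(x_0)-\Px(\tau>1)=\sum_{k<n}Q_{0,k}r_k(x_0),\qquad r_k:=(Q_k-P_k)v_{k+1}.
\end{equation}
Extend $v_{k+1}$ beyond each endpoint by its cubic Taylor polynomial, and put $v_n\equiv1$. Then
\begin{equation}\label{split}
r_k=(K_k-G_k)v_{k+1}-(K_k-G_k)\bigl((1-\pi_k)v_{k+1}\bigr)+(G_k\pi_k-P_k)v_{k+1}.
\end{equation}
For $k=n-1$, Step~1 gives $r_k=O(\e^3e^{-cu^2})+\ngl$, which contributes $O(\e^5)$ to \eqref{tel}.

Let $k<n-1$ and $s:=1-t_{k+1}\ge\Delta$. By the It\^o--Taylor formula, the mean, the variance and the third central moment of a diffusion step are, up to $O(\Delta^4)$,
\[
\Delta\mu+\tfrac12\Delta^2\LL\mu+\tfrac16\Delta^3\LL^2\mu,\qquad
\Delta+\Delta^2\mu'+\tfrac23\Delta^3(\LL\mu)',\qquad\Delta^3\mu'' .
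\]
So $K_k-G_k$ acts on cubic polynomials as $\e^6\B+O(\e^8)$. By \eqref{ratio}, its absolute third moment is $O(\e^6)$. Apply Taylor's formula and \eqref{vreg} to the first term in \eqref{split}, and apply \eqref{vreg}, \eqref{ratio} and \eqref{bridge} to the other two. This gives
\[
|r_k|\le C\e^6s^{-3/2}e^{-c\rho^2/s}+C\e^4s^{-1/2}e^{-cu^2}+\ngl .
\]
By \eqref{qreg}, $P_{0,k}|r_k|(x_0)\le C\e^6s^{-1/2}$. In view of \eqref{comp}, we may therefore replace $Q_{0,k}$ with $P_{0,k}$ in \eqref{tel} at a cost $o(\e^4)$. Moreover, the terms with $s\le s_0$ sum to $O(\e^4\sqrt{s_0})$. The same bounds show that the integrals in the theorem converge absolutely.

For $s>s_0$, the function $v'''$ is uniformly continuous. Near $g_\pm$ we have, to leading order, $v_{k+1}=\e\eta|v'|$ and $(1-\pi_k)v_{k+1}=\e\psi_u(\eta)|v'|$, with $v'$ taken at the boundary. Also, $z=\mp(\eta-u)+O(\e)$. So \eqref{split}, \eqref{ratio} and \eqref{bridge} give
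\[
r_k=\e^6(\B v)_k-\e^4v'(t_k,g_\pm)\Bigl(\tfrac16\mu''(t_k,g_\pm)J_3(u)+\lambda_\pm(t_k)J_*(u)\Bigr)+o(\e^6+\e^4e^{-cu^2}),
\]
where $g_\pm$ is the nearer boundary and
\[
J_*(u):=\int_0^\infty\eta\,\varphi(\eta-u)\,\Ex\Bigl[\int_0^1b_t\,dt;\mathcal H\Bigr]d\eta .
\]
To compute $J_*$, use $\Ex[b_t;\mathcal H]=-\Ex[b_t;\mathcal H^c]$. With $B$ a Brownian motion started at $u$ and $\tau_0$ its hitting time of zero, optional stopping gives
\begin{align*}
J_*(u)&=\int_0^1\Ex\bigl[B_1(B_t-(1-t)u-tB_1);\tau_0>1\bigr]dt\\
&=\int_0^1\bigl(t\,\Ex(1-\tau_0)^+-\Ex(t-\tau_0)^+\bigr)dt .
\end{align*}
Since $\int_0^\infty u\,\Px(\tau_0\le t)\,du=t/2$, we get
\[
\int_0^\infty uJ_*(u)\,du=\frac14\int_0^1(t-t^2)\,dt=\frac1{24}.
\]
By \eqref{qreg} and Lemma~\ref{const}, the boundary part of $P_{0,k}r_k(x_0)$ is therefore, up to $o(\e^6)$,
\[
-\e^6\sum_\pm2f_\pm v'\Bigl(\frac{\lambda_\pm}{24}-\frac{\mu''}{12}\Bigr)=-\e^6\sum_\pm h_\pm(t_k)\,v'(t_k,g_\pm(t_k))f_\pm(t_k).
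\]
Sum over $k$, let $n\to\infty$ and then let $s_0\to0$. Together with \eqref{lat}, this proves Theorem~\ref{T2}.
\end{proof}

\section{Examples}\label{s6}

\begin{example}\textit{Brownian motion in a curved domain.}
Let $X$ be a Brownian motion in $\R^d$, sampled exactly. Let the domain be smooth and bounded, and let $\rho$ equal the signed Euclidean distance near its boundary. Then $\vartheta_*=0$. The familiar killing probability $\exp\{-2\rho(t,x)\rho(t+\Delta,y)/\Delta\}$ thus has bias $O(n^{-2})$, whatever the curvature and the motion of the boundary. The bound in \cite{G01} for the half-space approximation is $O(n^{-1})$.
\end{example}

\begin{example}\label{ex2}\textit{The second-order Taylor scheme.}
Let $d=1$ and $\sigma>0$, and take
\[
\Phi=\mu\e^2+\sigma\zeta+\tfrac12\sigma\sigma'(\zeta^2-\e^2)+\tfrac12(\sigma\mu'+\LL\sigma)\e^2\zeta+\tfrac12(\LL\mu)\e^4 .
\]
Let $\e\xi$ be the Brownian increment over the step. By the It\^o--Taylor expansion,
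\[
Z^0=Z+\e^2\bigl(\tfrac16\sigma(\sigma\sigma')'\He_3(\xi)+N\bigr)+O(\e^3)
\]
in every $L^p$, where $N$ is centred and independent of $\xi$. On the boundary, $\nabla\rho=\pm1/\sigma$. Since $\He_i'=i\He_{i-1}$ and $\Ex\He_3(\xi)^2=6$, we find there that
\[
\kappa_4=-4(\sigma\sigma')'=-2a'',\qquad\kappa_6=0,\qquad\vartheta_*=-a''/7 .
\]
With the ordinary correction $\vartheta=0$, Theorem~\ref{T1} gives
\[
F_n(1)-F(1)=-\frac{16\,\Delta^{3/2}}{105\sqrt{2\pi}}\,\Ex[(a''\partial_\nu v)(\tau,X_\tau);\tau<T]+O(n^{-2}).
\]
By Hopf's lemma, $\partial_\nu v>0$. So the order is exactly $3/2$ whenever $a''>0$ on the boundary. This is the case for the geometric Brownian motion with volatility $\varsigma$ between two positive barriers (the coefficients can be modified outside the domain to satisfy (C1)). For that process, replacing $\Delta^{-1}$ with $\Delta^{-1}+2\varsigma^2/7$ in the exponent restores order two.
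\end{example}

\begin{example}\textit{The lattice chain for the Brownian motion.}
When $\mu=0$, the limit in Theorem~\ref{T2} is
\[
-\frac1{12}\sum_\pm\int_0^1\ddot g_\pm(t)\,v'(t,g_\pm(t))f_\pm(t)\,dt-\frac{f_+(1)+f_-(1)}{6\gamma^2}.
\]
If $g_+$ is concave and $g_-$ is convex, this is negative, so the rate $n^{-2}$ is exact. If instead the first term is positive, there is exactly one $\gamma$ for which the two terms cancel, and for that $\gamma$ the error is $o(n^{-2})$.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{Baldi} Baldi, P.: Exact asymptotics for the probability of exit from a domain and applications to simulation. \textit{Ann. Probab.} \textbf{23} (1995), 1644--1670.
\bibitem{BC} Baldi, P., Caramellino, L.: Asymptotics of hitting probabilities for general one-dimensional pinned diffusions. \textit{Ann. Appl. Probab.} \textbf{12} (2002), 1071--1095.
\bibitem{BA} Bernal, F., Acebr\'on, J.A.: A comparison of higher-order weak numerical schemes for stopped stochastic differential equations. \textit{Commun. Comput. Phys.} \textbf{20} (2016), 703--732.
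\bibitem{BJL} Blanchet, J., Jin, J., Liu, H.: Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330.
\bibitem{BN} Borovkov, K., Novikov, A.: Explicit bounds for approximation rates of boundary crossing probabilities for the Wiener process. \textit{J. Appl. Probab.} \textbf{42} (2005), 82--92.
\bibitem{BGK} Broadie, M., Glasserman, P., Kou, S.: A continuity correction for discrete barrier options. \textit{Math. Finance} \textbf{7} (1997), 325--349.
\bibitem{CH} \c{C}etin, U., Hok, J.: Speeding up the Euler scheme for killed diffusions. \textit{Finance Stoch.} \textbf{28} (2024), 663--707.
\bibitem{Friedman} Friedman, A.: \textit{Partial Differential Equations of Parabolic Type}. Prentice-Hall, 1964.
\bibitem{G00} Gobet, E.: Weak approximation of killed diffusion using Euler schemes. \textit{Stochastic Process. Appl.} \textbf{87} (2000), 167--197.
\bibitem{G01} Gobet, E.: Euler schemes and half-space approximation for the simulation of diffusion in a domain. \textit{ESAIM Probab. Stat.} \textbf{5} (2001), 261--297.
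\bibitem{GM} Gobet, E., Menozzi, S.: Stopped diffusion processes: boundary corrections and overshoot. \textit{Stochastic Process. Appl.} \textbf{120} (2010), 130--162.
\bibitem{HR} Hoel, H., Ragunathan, S.: Higher-order adaptive methods for exit times of It\^o diffusions. \textit{IMA J. Numer. Anal.} \textbf{44} (2024).
\bibitem{KP} Kloeden, P.E., Platen, E.: \textit{Numerical Solution of Stochastic Differential Equations}. Springer, 1992.
\bibitem{KNN} Kusuoka, S., Ninomiya, M., Ninomiya, S.: Application of the Kusuoka approximation to pricing barrier options. \textit{Proc. ISCIE Int. Symp. Stochastic Systems Theory Appl.} (2016), 171--180.
\bibitem{LSU} Lady\v{z}enskaja, O.A., Solonnikov, V.A., Ural'ceva, N.N.: \textit{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.
\bibitem{LST} Leimkuhler, B., Sharma, A., Tretyakov, M.V.: Simplest random walk for approximating Robin boundary value problems and ergodic limits of reflected diffusions. arXiv:2006.15670.
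\bibitem{L26} Liang, V.: Taylor expansions for first-passage time distributions of Brownian motion with moving boundaries. arXiv:2611.25833.
\bibitem{LB23} Liang, V., Borovkov, K.: On Markov chain approximations for computing boundary crossing probabilities of diffusion processes. \textit{J. Appl. Probab.} \textbf{60} (2023); arXiv:2112.05268.
\bibitem{LBFK} Liang, V., Borovkov, K.: On extension of the Markov chain approximation method for computing Feynman--Kac type expectations. arXiv:2302.11698.
\bibitem{LB24} Liang, V., Borovkov, K.: On time-dependent boundary crossing probabilities of diffusion processes as differentiable functionals of the boundary. arXiv:2401.16787.
\bibitem{MT} Milstein, G.N., Tretyakov, M.V.: \textit{Stochastic Numerics for Mathematical Physics}. Springer, 2004.
\bibitem{NV} Ninomiya, S., Victoir, N.: Weak approximation of stochastic differential equations and application to derivative pricing. \textit{Appl. Math. Finance} \textbf{15} (2008), 107--121.
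\bibitem{TT} Talay, D., Tubaro, L.: Expansion of the global error for numerical schemes solving stochastic differential equations. \textit{Stoch. Anal. Appl.} \textbf{8} (1990), 483--509.
\bibitem{Thomee} Thom\'ee, V.: \textit{Galerkin Finite Element Methods for Parabolic Problems}, 2nd ed. Springer, 2006.
\end{thebibliography}

\end{document}
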